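\documentclass[reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[Forward integration in path space]{Forward integration in path space: a short proof of Sobolev convergence}
\author{Claude}
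\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Pronk and Veraar: for adapted operator-valued integrands in a {\umd} space, the regularizations defining the forward integral converge to the It\^o integral process in Sobolev norms of smoothness $\alpha<1/2$. We treat the whole path as one stochastic integral with values in a Sobolev space. The theorem then follows from the continuity of the It\^o integral and one deterministic estimate. The same argument gives convergence in probability and in moments of every order $r\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

The forward integral of Russo and Vallois \cite{RV93} is obtained by replacing the differential of the integrator by a forward difference quotient and passing to the limit. Since the approximations are defined path by path, the integrand need not be adapted. An account of the resulting calculus is given in \cite{RV07}.

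In infinite dimensions, Le\'on and Nualart \cite{LN} used the forward integral to solve evolution equations with random generators. Pronk and Veraar \cite{PV} developed it in {\umd} Banach spaces and proved that, for adapted integrands, the approximating processes converge in fractional Sobolev norms. From this they deduced an integration by parts formula for nonadapted multipliers, which is applied to equations with adapted drift in \cite{PV2}.

The purpose of this note is to give a simpler proof of their convergence theorem. For real-valued processes it reads as follows.

\begin{theorem}[Pronk--Veraar]\label{thm:intro}
Let $p\in[2,\infty)$ and $\alpha\in[0,\frac12)$. Suppose that $w$ is a Brownian motion and that $g$ is measurable and adapted, with $g\in L^p(0,T)$ almost surely. Then, as $n\to\infty$,
\[
\Big\| t\mapsto \int_0^t g(s)\,\frac{w(s+1/n)-w(s)}{1/n}\,ds-\int_0^t g\,dw\Big\|_{W^{\alpha,p}(0,T)}\to 0
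\quad\text{in probability.}
\]
\end{theorem}

The general statement \cite[Theorem 4.8]{PV} concerns operator-valued integrands $G$, an arbitrary {\umd} space $X$ and any $p\in[1,\infty)$. We prove all of it in Theorem \ref{thm:main}. There the order of the moments may also be chosen independently of $p$.

The idea is to integrate the Volterra operator
\[
\Phi_G: f\mapsto \int_0^{\cdot} G(s)f(s)\,ds
\]
instead of $G$ itself. A deterministic estimate shows that $\Phi_G$ is $\g$-radonifying into a {\umd} Sobolev space of paths, so it has an It\^o integral $I(\Phi_G)$ in that space. The $n$-th approximating process is $\Phi_G\dot W_n$, where $\dot W_n$ is the regularized noise. Moving the regularization $K_n$ from the noise to the operator gives
\[
\Phi_G\dot W_n=I(\Phi_GK_n^*)\longrightarrow I(\Phi_G)=\int_0^{\cdot}G\,dW,
\]
because $K_n$ is an approximate identity and $I$ is continuous.

The only other proof known to us is the original one. As pointed out in \cite{PV}, its obstacle is that the smoothed integrand depends on the upper limit of integration $t$. That proof therefore establishes the Sobolev regularity of the limit and of the approximations separately, applies dominated convergence to the increments on $\OO\times(0,T)^2$, and uses stopping times to remove the moment assumptions. In our formulation $t$ is a variable of the target space, and these steps disappear. Localization enters only through the standard continuity of $I$ in probability, which is used in \cite{PV} as well.

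Two ingredients are adapted from \cite{PV}, and both are proved here: writing a regularized integral as the It\^o integral of a convolution \cite[Proposition 3.2]{PV}, and the bound \eqref{eq:increment}, which appears in the proof of \cite[Proposition 4.4]{PV}. The use of a Volterra operator has a precedent in the work of Brze\'zniak \cite{Brz}, who obtained the regularity of Brownian paths by showing, in present-day terms, that indefinite integration is $\g$-radonifying into Sobolev spaces; see also \cite[Section 13]{Nee}. Viewing a family of stochastic integrals as one integral in a function space is also a familiar way of proving regularity estimates; see for instance \cite{CvW}. Our observation is that this viewpoint reduces the convergence of paths to the convergence of a single forward integral.

\section{Preliminaries}

All spaces are real. We fix $T\in(0,\infty)$, a {\umd} space $X$, and a separable Hilbert space $H$ with orthonormal basis $(h_k)_{k\geq1}$. The orthogonal projection onto the span of $h_1,\dots,h_n$ is denoted by $P_n$. We put
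\[
\HH=L^2(0,T+1;H),
\]
with inner product $[\cdot,\cdot]$, and extend functions on subintervals by zero. The probability space $(\OO,\F,\P)$ carries a filtration $(\F_t)_{t\geq0}$, which we may assume to satisfy the usual conditions. Convergence in $L^0$ means convergence in probability.

\subsection{Radonifying operators}
Let $E$ be a Banach space, $(f_j)$ an orthonormal basis of $\HH$ and $(\g_j)$ a sequence of independent standard Gaussian variables. An operator $R\in\calL(\HH,E)$ belongs to $\g(\HH,E)$ if $\sum_j\g_jRf_j$ converges in mean square, and $\|R\|_\g$ is the $L^2$-norm of this sum. We write $\phi\otimes x$ for the operator $f\mapsto[f,\phi]x$. We use the following facts from \cite[Section 2.2]{NVW1}.

\begin{enumerate}[(R1)]
\item \emph{Ideal property.} One has $\|R\|\leq\|R\|_\g$, and $\|URK\|_\g\leq\|U\|\,\|R\|_\g\,\|K\|$ for bounded operators $U$ and $K$.
\item If $K_n\to K$ strongly in $\calL(\HH)$ and $R\in\g(\HH,E)$, then $RK_n^*\to RK^*$ in $\g(\HH,E)$.
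\item \emph{$\g$-Fubini isomorphism.} If $S$ is a $\sigma$-finite measure space and $p\in[1,\infty)$, then $F\mapsto(f\mapsto F(\cdot)f)$ is an isomorphism from $L^p(S;\g(\HH,E))$ onto $\g(\HH,L^p(S;E))$.
\end{enumerate}

A function $G:(0,t)\to\calL(H,X)$ is \emph{$H$-strongly measurable} if $Gh$ is strongly measurable for each $h\in H$. Such a function belongs to $\g(0,t;H,X)$ if $G^*x^*\in L^2(0,t;H)$ for all $x^*\in X^*$ and the Pettis integral operator
\[
R_Gf=\int_0^tG(s)f(s)\,ds
\]
belongs to $\g(\HH,X)$. Its norm is then $\|R_G\|_\g$. By (R1), $\|R_{bG}\|_\g\leq\|b\|_\infty\|R_G\|_\g$ for every bounded measurable scalar function $b$.

\subsection{The It\^o integral in {\umd} spaces}
Let $W:\HH\to L^2(\OO)$ be a cylindrical $(\F_t)$-Brownian motion. Thus $W$ is a linear isometry with centered Gaussian values, and $W(f)$ is $\F_t$-measurable if $f$ vanishes off $(0,t)$ and independent of $\F_t$ if $f$ vanishes on $(0,t)$. We choose continuous versions of the Brownian motions $W(t)h_k=W(\one_{(0,t)}h_k)$.

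A $\g(\HH,E)$-valued random variable is \emph{elementary} if it is a finite sum of terms
\begin{equation}\label{eq:elementary}
\one_A\,\phi\otimes x,\qquad A\in\F_a,\quad \phi\in\HH\text{ with }\phi=0\text{ on }(0,a),\quad x\in E.
\end{equation}
It is \emph{adapted} if it is a limit in probability of elementary ones. The theory of van Neerven, Veraar and Weis provides the following.

\begin{enumerate}[({I}1)]
\item A strongly measurable $R:\OO\to\g(\HH,E)$ is adapted if and only if $R(\one_{(0,u)}f)$ is strongly $\F_u$-measurable for all $u\in[0,T+1]$ and $f\in\HH$ \cite[Proposition 2.10]{NVW1}.
\item If $E$ is a {\umd} space, then
\[
I(\one_A\,\phi\otimes x)=\one_AW(\phi)x
\]
extends to a continuous linear map $I$ from the adapted elements of $L^0(\OO;\g(\HH,E))$ to $L^0(\OO;E)$ \cite[Theorem 5.5]{NVW1}. Moreover,
\[
\|I(R)\|_{L^r(\OO;E)}\leq C_{r,E}\|R\|_{L^r(\OO;\g(\HH,E))},\qquad r\in[1,\infty);
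\]
see \cite{NVW1} for $r>1$ and \cite{CV} for $r=1$.
\end{enumerate}

A process $G:(0,T)\times\OO\to\calL(H,X)$ is called adapted if, for every $h\in H$, the process $Gh$ is strongly measurable and each $G(s)h$ is strongly $\F_s$-measurable. If in addition $G\in\g(0,t;H,X)$ almost surely, then $R_{\one_{(0,t)}G}$ is an adapted random variable \cite[Remark 2.8 and Proposition 2.11]{NVW1}, and
\[
J(G)(t)=\int_0^tG\,dW=I(R_{\one_{(0,t)}G}).
\]
We always take the continuous version of $J(G)$.

\subsection{Sobolev spaces}
For $\alpha\in(0,1)$, $p\in[1,\infty)$ and a Banach space $Y$, the space $W^{\alpha,p}(0,T;Y)$ is normed by $\|v\|_{L^p(0,T;Y)}+[v]_{\alpha,p}$, where
\[
[v]_{\alpha,p}^p=\int_0^T\!\!\int_0^T\frac{\|v(t)-v(s)\|^p}{|t-s|^{\alpha p+1}}\,ds\,dt.
\]
As usual, $W^{0,p}=L^p$. Let $S$ be the disjoint union of $(0,T)$, with Lebesgue measure, and $(0,T)^2$, with the measure $|t-s|^{-\alpha p-1}\,ds\,dt$. By the definition of the norm,
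\begin{equation}\label{eq:D}
Dv=\big(v,\ (s,t)\mapsto v(t)-v(s)\big)
\end{equation}
is an isomorphic embedding of $W^{\alpha,p}(0,T;Y)$ into $L^p(S;Y)$. The {\umd} property passes to $L^p$-spaces with $1<p<\infty$ and to closed subspaces. Hence $W^{\alpha,p}(0,T;X)$ is a {\umd} space for $p>1$.

For the case $p=1$ we shall use that
\begin{equation}\label{eq:sobolev}
W^{\alpha_2,1}(0,T;X)\hookrightarrow W^{\alpha_1,q}(0,T;X)\hookrightarrow W^{\alpha,1}(0,T;X)
\end{equation}
whenever $0<\alpha<\alpha_1<\alpha_2<1$ and $0<1-\frac1q<\alpha_2-\alpha_1$. The first inclusion is the vector-valued Sobolev embedding \cite{Simon}. The second is H\"older's inequality for the measure $|t-s|^{-1}\,ds\,dt$.

\section{The forward integral}

The regularized noise is the $\HH$-valued random variable
\[
\dot W_n(s)=\one_{(0,T)}(s)\,n\sum_{k=1}^n\big(W(s+\tfrac1n)h_k-W(s)h_k\big)h_k .
\]
The approximations of \cite[Section 3]{PV} can be written as follows.

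\begin{definition}
For a process $G$ with almost all paths in $\g(0,t;H,X)$, let
\[
J^-(G,n)(t)=\int_0^tG(s)\dot W_n(s)\,ds=R_{\one_{(0,t)}G}\,\dot W_n .
\]
The limit in probability as $n\to\infty$, if it exists, is the \emph{forward integral} of $G$ over $(0,t)$.
\end{definition}

The expression $R\dot W_n$ makes sense for every random operator $R$ on $\HH$, whether or not it is represented by a function. This generality is needed, since $\Phi_G$ has no Sobolev-valued kernel in general. Define $K_n\in\calL(\HH)$ by
\begin{equation}\label{eq:K}
K_n\phi=n\one_{(0,\frac1n)}*(\one_{(0,T)}P_n\phi)=n\int_0^T\one_{(s,s+\frac1n)}P_n\phi(s)\,ds,
\end{equation}
where the last expression is a Bochner integral in $\HH$. Then $\|K_n\|\leq1$ and $K_n\phi\to\one_{(0,T)}\phi$ for every $\phi\in\HH$.

\begin{proposition}\label{prop:forward}
Let $E$ be a {\umd} space and $r\in\{0\}\cup[1,\infty)$. Suppose that $R\in L^r(\OO;\g(\HH,E))$ is adapted and that $Rf=R(\one_{(0,T)}f)$ for all $f\in\HH$. Then
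\[
R\dot W_n=I(RK_n^*)\to I(R)\quad\text{in }L^r(\OO;E).
\]
\end{proposition}

\begin{proof}
Applying the bounded operator $W$ to the Bochner integral \eqref{eq:K} gives
\[
W(K_n\phi)=[\dot W_n,\phi],\qquad\phi\in\HH.
\]
If $Q=\one_A\,\phi\otimes x$ is as in \eqref{eq:elementary}, then $K_n\phi$ also vanishes on $(0,a)$. So $QK_n^*=\one_A\,(K_n\phi)\otimes x$ is elementary, and
\[
I(QK_n^*)=\one_AW(K_n\phi)x=\one_A[\dot W_n,\phi]x=Q\dot W_n .
\]
By (R1) and (I2), both sides are linear and continuous in $Q$ for convergence in probability. Hence $RK_n^*$ is adapted and $I(RK_n^*)=R\dot W_n$.

By (R2) and (R1), $RK_n^*\to R$ pointwise on $\OO$ and $\|RK_n^*\|_\g\leq\|R\|_\g$. Thus $RK_n^*\to R$ in $L^r(\OO;\g(\HH,E))$, and (I2) completes the proof.
\end{proof}

\section{Convergence in Sobolev norms}

The integrands in \cite{PV} are taken from the following spaces, which originate in \cite{NVW2}.

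\begin{definition}
Let $\beta\in[0,\frac12)$ and $p\in[1,\infty)$. An $H$-strongly measurable function $G:(0,T)\to\calL(H,X)$ belongs to $V^{\beta,p}=V^{\beta,p}(0,T;H,X)$ if
\[
N_G(t)=\|s\mapsto(t-s)^{-\beta}G(s)\|_{\g(0,t;H,X)}
\]
is defined for almost all $t$ and $N_G\in L^p(0,T)$. We put $\|G\|_{V^{\beta,p}}=\|N_G\|_{L^p(0,T)}$.
\end{definition}

The next lemma is deterministic. It contains the only estimate we need.

\begin{lemma}\label{lem:volterra}
Let $p\in[1,\infty)$, $0<\alpha<\beta<\frac12$ and $G\in V^{\beta,p}$. Then $\Gamma(t)=R_{\one_{(0,t)}G}$ defines a continuous function $\Gamma:[0,T)\to\g(\HH,X)$, and the Volterra operator $\Phi_Gf=\Gamma(\cdot)f$ satisfies
\[
\|\Phi_G\|_{\g(\HH,W^{\alpha,p}(0,T;X))}\leq C\|G\|_{V^{\beta,p}},
\]
with $C$ independent of $G$.
\end{lemma}

\begin{proof}
Let $t$ be such that $N_G(t)$ is defined, and let $0\leq s<t$. Multiplying $(t-\cdot)^{-\beta}G$ by the bounded function $\one_{(s,t)}(t-\cdot)^\beta$, we obtain
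\begin{equation}\label{eq:increment}
\|R_{\one_{(s,t)}G}\|_\g\leq(t-s)^\beta N_G(t).
\end{equation}
There are such $t$ arbitrarily close to $T$. So $\Gamma$ is defined on all of $[0,T)$, and it is continuous by (R2). The left side of \eqref{eq:increment} equals $\|\Gamma(t)-\Gamma(s)\|_\g$, and $\Gamma(0)=0$. Therefore $\|\Gamma(t)\|_\g\leq T^\beta N_G(t)$ almost everywhere, and
\[
[\Gamma]_{\alpha,p}^p\leq2\int_0^TN_G(t)^p\int_0^t(t-s)^{(\beta-\alpha)p-1}\,ds\,dt\leq C\|G\|_{V^{\beta,p}}^p .
\]
With $D$ as in \eqref{eq:D}, this says that $\|D\Gamma\|_{L^p(S;\g(\HH,X))}\leq C\|G\|_{V^{\beta,p}}$. By (R3), the operator $f\mapsto(D\Gamma)(\cdot)f=D\Phi_Gf$ obeys the same bound in $\g(\HH,L^p(S;X))$. Since $D$ is an isomorphic embedding, the claim follows from the definition of the $\g$-norm.
\end{proof}

In particular, if $G$ is adapted with paths in $V^{\beta,p}$, then $J(G)(t)$ and $J^-(G,n)(t)$ are defined for all $t\in[0,T)$. We can now prove the main result. The cases $r=p$ and $r=0$ are parts (1) and (2) of \cite[Theorem 4.8]{PV}.

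\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$, $0<\alpha<\beta<\frac12$ and $r\in\{0\}\cup[1,\infty)$. If $G\in L^r(\OO;V^{\beta,p}(0,T;H,X))$ is adapted, then $J(G)$ and all $J^-(G,n)$ belong to $L^r(\OO;W^{\alpha,p}(0,T;X))$, and
\[
J^-(G,n)\to J(G)\quad\text{in }L^r(\OO;W^{\alpha,p}(0,T;X)).
\]
\end{theorem}

\begin{proof}
There is a {\umd} space $E\hookrightarrow W^{\alpha,p}(0,T;X)$ such that $G\mapsto\Phi_G$ is bounded from $V^{\beta,p}$ to $\g(\HH,E)$. For $p>1$, Lemma \ref{lem:volterra} allows us to take $E=W^{\alpha,p}(0,T;X)$. For $p=1$, take $E=W^{\alpha_1,q}(0,T;X)$ as in \eqref{eq:sobolev} with $\alpha_2<\beta$, and apply the lemma with $\alpha_2$ together with (R1). In both cases $\Phi_G\in L^r(\OO;\g(\HH,E))$.

To see that $\Phi_G$ is adapted, fix $u$ and $f$ as in (I1). The path $\Phi_G(\one_{(0,u)}f)$ is continuous on $[0,T)$. Its value $\Gamma(t)(\one_{(0,u)}f)$ at each $t$ is $\F_u$-measurable, because $\Gamma(t)$ is adapted. Hence so is its image under each functional $v\mapsto\int_a^b\lb v(t),x^*\rb\,dt$ with $0<a<b<T$ and $x^*\in X^*$. These functionals separate the points of $E$, so the path is strongly $\F_u$-measurable in $E$ by the Pettis measurability theorem \cite[Proposition 2.1]{NVW1}.

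Proposition \ref{prop:forward} now gives
\begin{equation}\label{eq:limit}
J^-(G,n)=\Phi_G\dot W_n\to I(\Phi_G)\quad\text{in }L^r(\OO;E).
\end{equation}
It remains to identify the limit. The same proposition, applied to $\Gamma(t)$ in $X$, shows that $J^-(G,n)(t)\to J(G)(t)$ in probability for each $t<T$. So $J^-(G,n)$ converges in measure on $(0,T)\times\OO$ both to $J(G)$ and, by \eqref{eq:limit}, to $I(\Phi_G)$. Hence $I(\Phi_G)=J(G)$.
\end{proof}

\begin{remark}
For $r\geq1$, the identities $J(G)=I(\Phi_G)$ and $J^-(G,n)=I(\Phi_GK_n^*)$ together with (I2) also give
\[
\|J(G)\|_{L^r(\OO;W^{\alpha,p})}+\sup_{n\geq1}\|J^-(G,n)\|_{L^r(\OO;W^{\alpha,p})}\leq C\|G\|_{L^r(\OO;V^{\beta,p})}.
\]
Thus the regularity estimate of \cite[Proposition 4.4]{PV}, which is the case $r=p$ for $J(G)$, comes out as a by-product.
\end{remark}

In spaces of type $2$ the hypothesis can be stated in terms of Bochner norms, as in \cite[Corollary 4.10]{PV}.

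\begin{corollary}\label{cor:type2}
Suppose that the {\umd} space $X$ has type $2$. Let $p\in[2,\infty)$, $\alpha\in[0,\frac12)$ and $r\in\{0\}\cup[1,\infty)$. If $G\in L^r(\OO;L^p(0,T;\g(H,X)))$ is adapted, then $J^-(G,n)\to J(G)$ in $L^r(\OO;W^{\alpha,p}(0,T;X))$.
\end{corollary}

\begin{proof}
We may assume that $\alpha>0$. Choose $\beta\in(\alpha,\frac12)$. Type $2$ implies that $L^2(0,t;\g(H,X))\hookrightarrow\g(0,t;H,X)$, with norm at most the type $2$ constant of $X$ \cite[Theorem 11.6]{Nee}. Hence
\[
N_G(t)^2\leq C\int_0^t(t-s)^{-2\beta}\|G(s)\|_{\g(H,X)}^2\,ds .
\]
Young's inequality in $L^{p/2}(0,T)$ yields $L^p(0,T;\g(H,X))\hookrightarrow V^{\beta,p}$, and Theorem \ref{thm:main} applies.
\end{proof}

Theorem \ref{thm:intro} is the case $H=X=\R$ and $r=0$ of this corollary.

\end{document}
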